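\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The isomorphism problem for subproduct systems over $\N^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tensor algebras of subproduct systems of Hilbert spaces over $\N^d$, for every $d$ and with no restriction on the dimension of the fibers. Every isometric isomorphism between two such algebras is unitarily implemented. One exists if and only if one system is obtained from the other by an explicit regrouping of its generators, which we call a recoloring. A bounded isomorphism exists if and only if the systems are similar. In particular, both hypotheses in Gurevich's theorem for $\N\times\N$ are removed, and the exceptions to rigidity are completely described.
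\end{abstract}

\maketitle

\section{Introduction}
A subproduct system over $\N^d$ is, in effect, an $\N^d$-graded algebra whose homogeneous parts $X(s)$ are Hilbert spaces and whose multiplication maps are coisometries \cite{SS,BM}. Left multiplication on $\bigoplus_s X(s)$ generates a norm-closed algebra $\A_X$, the tensor algebra. The isomorphism problem asks how much of $X$ can be read from $\A_X$.

For $d=1$ the answer is known. Davidson, Ramsey and Shalit \cite{DRS} proved that systems with finite-dimensional fibers and isometrically isomorphic tensor algebras are isomorphic. Building on work of Dor-On and Markiewicz \cite{DM}, Kakariadis and Shalit \cite{KS} showed that bounded isomorphism corresponds to similarity. Hartz and Shalit \cite{HS} extended both results to arbitrary Hilbert spaces.

For $d\geq2$ the results are partial. Power and Solel \cite{PS} classified the algebras of finite-dimensional \emph{product} systems over $\N^2$. Power \cite{Pow} suggested that for single vertex graphs of any rank, isomorphisms should become graded after composition with a unitary automorphism. Popescu \cite{Pop} studied the unitarily implemented automorphisms of the polyball algebras. General finite-dimensional subproduct systems over $\N^2$ were taken up by Gurevich \cite{Gur}, whose work is the closest to ours. His main result \cite[Theorem 5.11]{Gur} says that an isometric isomorphism is unitarily implemented, and the systems are isomorphic, under two hypotheses: one system is ``good'', and the isomorphism preserves the vacuum character. Without them he obtained two numerical invariants. He also found non-isomorphic systems with the same algebra, and this example is the reason given in \cite{HS} for staying with $d=1$.

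We solve the isometric and the bounded problem for all $d$. Let $X$ and $Y$ be subproduct systems of arbitrary Hilbert spaces over $\N^d$ and $\N^{d'}$. Then:
\begin{itemize}
\item Every isometric isomorphism $\A_X\to\A_Y$ is unitarily implemented (Theorem \ref{spatial}).
\item Such an isomorphism exists if and only if $Y$ is isomorphic to a recoloring of $X$ (Theorem \ref{classification}).
\item A bounded isomorphism exists if and only if a completely bounded one does, if and only if $X$ and $Y$ are similar (Theorem \ref{bounded}).
\end{itemize}
We do not treat discontinuous isomorphisms, or fibers which are general $C^\ast$-correspondences.

In Section 3 we show that any bounded isomorphism can be corrected so as to preserve the vacuum character. We extend to our setting the core of the character space, which was introduced in \cite{PS}, and run on it the disc trick of \cite{DRS}. Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS} have recently obtained a reduction of this kind, by a ``two-circle trick'', for function algebras on homogeneous varieties in finite-dimensional operator balls. We do not use their result.

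Section 4 deals with isomorphisms which preserve the total degree. For $d=1$ the operator norm and the Hilbert norm agree on elements of a given total degree. For $d\geq 2$ they do not, and the main task is to recover the second from the first.

In Section 5 we introduce recolorings, prove the isometric classification, and deduce criteria for a system to be determined by its algebra. The last section treats isometric isomorphisms which move the vacuum character.

\section{Definitions}
We write $\N=\{0,1,2,\ldots\}$, and $\eps_1,\ldots,\eps_d$ for the standard basis of $\N^d$. For $s\in\N^d$ put $|s|=\sum s_i$ and $s!=\prod s_i!$. The \emph{content} of a word $(i_1,\ldots,i_n)$ is $\eps_{i_1}+\cdots+\eps_{i_n}$. All tensor products are Hilbert space tensor products.

\begin{defi}
A \emph{subproduct system over $\N^d$} is a family of Hilbert spaces $X=\{X(s)\}_{s\in\N^d}$, with $X(0)=\C$, together with coisometries $U_{s,t}:X(s)\otimes X(t)\to X(s+t)$. The product $xy=U_{s,t}(x\otimes y)$ is required to make the algebraic direct sum $\Pol_X=\bigoplus_sX(s)$ an associative algebra with unit $\Delta=1\in X(0)$. If all $U_{s,t}$ are unitary, $X$ is a \emph{product system}.
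\end{defi}

Throughout, $X$ is a system over $\N^d$ and $Y$ is a system over $\N^{d'}$. The Fock space $\F_X$ is the completion of $\Pol_X$, and $p_s$ is the projection onto $X(s)$. We put
$$X_n=\bigoplus_{|s|=n}X(s),\qquad E=E_X=X_1,\qquad E_i=X(\eps_i),$$
and call $E_1,\ldots,E_d$ the \emph{colors} of $X$. The projection of $E$ onto $E_i$ is denoted by $p_i$.

Let $L_x\in B(\F_X)$ be left multiplication by $x\in\Pol_X$. Then $\|x\|\leq\|L_x\|$, with equality if $x$ lies in a single fiber $X(s)$; see \cite[Lemma 2.2]{Gur}, whose proof does not depend on the dimension. Hence the two norms are equivalent on each $X_n$. The \emph{tensor algebra} $\A_X$ is the norm closure of $\{L_x:x\in\Pol_X\}$. We often regard $\Pol_X$ as a subalgebra of $\A_X$, but $\|x\|$ always means the Hilbert norm.

Let $\mathcal T(E)$ be the algebraic direct sum of the spaces $E^{\otimes n}$, and let $\mu:\mathcal T(E)\to\Pol_X$ be the multiplication map. Its restriction $\mu_n$ to $E^{\otimes n}$ is bounded. If $w=(i_1,\ldots,i_n)$ has content $s$, the restriction $\mu_w$ of $\mu$ to $E_w=E_{i_1}\otimes\cdots\otimes E_{i_n}$ is a coisometry onto $X(s)$. Therefore
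\begin{equation}\label{weights}
\mu_n\mu_n^\ast=\sum_{|s|=n}\frac{n!}{s!}\,p_s .
\end{equation}
It also follows that sums of products of elements of $E$ are dense in each $X_n$, so $E$ generates $\A_X$ as a unital Banach algebra.

For $z\in(\C\setminus\{0\})^d$, let $\gamma_z$ be the automorphism of $\Pol_X$ which multiplies $X(s)$ by $z^s$. A scalar $z$ stands for $(z,\ldots,z)$. For $z\in\T^d$ the map $\gamma_z$ is unitary on $\F_X$, and so induces an automorphism of $\A_X$, also denoted by $\gamma_z$. The Fourier coefficients of $T\in\A_X$ for this action are the operators $L_{T_s}$, where $T_s=p_sT\Delta$. The maps $T\mapsto L_{T_s}$ and $\Phi_n(T)=\sum_{|s|=n}L_{T_s}$ are contractive, and $\sum_n\Phi_n(T)$ converges to $T$ in the Ces\`aro sense. In particular $T\Delta$ determines $T$.

The \emph{vacuum character} is $\omega_X(T)=T_0$. More generally, truncation gives a bounded homomorphism $q_n$ from $\A_X$ onto the Banach algebra $\B_n=\Pol_X/\bigoplus_{k>n}X_k$.

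\begin{defi}
A \emph{similarity} from $X$ to $Y$ is a bounded invertible operator $V:\F_X\to\F_Y$ which is multiplicative on $\Pol_X$ and satisfies $VX_n=Y_n$ for all $n$. The systems are \emph{isomorphic} if $d=d'$ and there is a unitary similarity with $VX(s)=Y(\pi s)$ for all $s$, where $\pi$ is a permutation of the coordinates.

A bounded isomorphism $\phi:\A_X\to\A_Y$ is \emph{graded} if $\phi(X_n)=Y_n$ for all $n$. It is \emph{vacuum preserving} if $\omega_Y\circ\phi=\omega_X$.
\end{defi}

A similarity satisfies $VL_xV^{-1}=L_{Vx}$, so it implements a graded, completely bounded isomorphism. For $d=d'=1$ this is the notion of similarity used in \cite{DM,KS,HS}. For $d=d'=2$ our notion of isomorphism is that of \cite{Gur}.

\section{The character space and its core}
We identify a character $\lambda$ of $\A_X$ with its restriction $(\lambda_1,\ldots,\lambda_d)\in E^\ast=\bigoplus E_i^\ast$. Put $r=\max_i\|\lambda_i\|\leq 1$, and call $\lambda$ \emph{interior} if $r<1$. Since $\mu_w$ is a coisometry, $|\lambda(x)|\leq r^{|s|}\|x\|$ for $x\in X(s)$. Thus, for $|z|r<1$, the formula
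\begin{equation}\label{series}
(z\lambda)(T)=\sum_s z^{|s|}\lambda(T_s)
\end{equation}
defines a character which depends holomorphically on $z$. A bounded isomorphism $\phi:\A_X\to\A_Y$ acts on characters by $\phi^\ast(\lambda)=\lambda\circ\phi$.

\begin{lem}\label{interior}
The map $\phi^\ast$ takes interior characters to interior characters.
\end{lem}
\begin{proof}
Suppose $\lambda$ is interior and $\phi^\ast(\lambda)$ is not. Then $\lambda(T)=1$, where $T=\phi(L_x)$ for a unit vector $x$ in some $E_i$. Every character has modulus at most $1$ at $T$. The function $z\mapsto(z\lambda)(T)$ is holomorphic on a disc of radius greater than $1$, so by the maximum principle $\omega_Y(T)=1$. The same principle now gives $(z\nu)(T)=1$ for every character $\nu$ and $|z|<1$. Letting $z\to1$ we get $\nu(T)=1$. This is false for $\nu=\omega_X\circ\phi^{-1}$.
\end{proof}

\subsection{The core}
For $b\in E^\ast$, let $\tau_b$ be the automorphism of $\mathcal T(E)$ which is bounded on each $E^{\otimes n}$ and sends $x\in E$ to $x+b(x)$.

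\begin{defi}
The \emph{core} of $X$ is $C_X=\{b\in E^\ast:\tau_b(\ker\mu)\subset\ker\mu\}$. The \emph{open core} is $D_X=\{b\in C_X:\max_i\|b_i\|<1\}$.
\end{defi}

We have $\tau_b\tau_c=\tau_{b+c}$ and $\gamma_z^{-1}\tau_b\gamma_z=\tau_{zb}$, where $zb=(z_1b_1,\ldots,z_db_d)$. Hence $C_X$ is a closed subspace of the form $\bigoplus_i C_{X,i}$ with $C_{X,i}\subset E_i^\ast$, and $D_X$ is a product of Hilbert balls. For $b\in C_X$, the map $\tau_b$ descends to an automorphism of $\Pol_X$. For $b\in D_X$, the character $\omega_X\circ\tau_b$ of $\Pol_X$ extends to $\A_X$ by the series \eqref{series} with $z=1$, and it depends holomorphically on $b$. So we regard $D_X$ as a set of interior characters.

The next lemma says that a holomorphic deformation of the identity can move the vacuum character only inside the core.

\begin{lem}\label{rescale}
Let $t\mapsto\lambda_t\in E^\ast$ be holomorphic near $0$. Suppose that for every $n\geq1$ there are bounded unital homomorphisms $\psi_t:\A_X\to\B_n$, holomorphic in $t$ near $0$, such that $\psi_0=q_n$ and the scalar part of $\psi_t(x)$ is $\lambda_t(x)$ for $x\in E$. Then $\lambda_t\in C_X$ for $t$ near $0$.
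\end{lem}
\begin{proof}
Otherwise, since $\lambda_0=0$, we can write $\lambda_t=c_t+t^kb_t$, where $k\geq 1$, the functions $c_t\in C_X$ and $b_t\perp C_X$ are holomorphic, and $b_0\neq0$. Fix $n$, and for small $t\neq0$ consider the homomorphism
$$\sigma_t=\gamma_{t^k}\circ\psi_t\circ\tau_{-c_t}\circ\gamma_{t^{-k}}:\Pol_X\to\B_n .$$
For $x\in E$, let $\psi_t(x)_l$ be the component of $\psi_t(x)$ of degree $l$. Then
$$\sigma_t(x)=b_t(x)+\sum_{l=1}^nt^{k(l-1)}\psi_t(x)_l\longrightarrow b_0(x)+x\qquad(t\to0).$$
The restriction of $\sigma_t$ to $X_j$ is a meromorphic operator-valued function of $t$. Its principal part vanishes on products of elements of $E$, hence vanishes identically. So there is a limit $\sigma_0$ which is bounded on each $X_j$. The identity $\sigma_0\mu=q_n\mu\tau_{b_0}$ holds on elementary tensors, hence on $\mathcal T(E)$. Thus $q_n\mu\tau_{b_0}$ vanishes on $\ker\mu$. As $n$ is arbitrary, $b_0\in C_X$, a contradiction.
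\end{proof}

\begin{lem}\label{extend}
Let $\B_n$ be as above, and let $\pi:\A_Y\to\B_n$ be a bounded unital homomorphism whose scalar part is an interior character $u$. Let $\alpha_t$ be either $\gamma_{1+t}$ or $\tau_{tc}$, where $c\in C_Y$. Then for small $t$ the map $\pi\circ\alpha_t$ extends from $\Pol_Y$ to a bounded homomorphism $\pi_t:\A_Y\to\B_n$, holomorphic in $t$.
\end{lem}
\begin{proof}
For $y\in E_Y$ we have $\alpha_t(y)=\lambda(y)+a(y-u(y))$, where $(\lambda,a)$ is $((1+t)u,1+t)$ or $(u+tc,1)$. Fix $r<1$ such that $\max_j\|\lambda_j\|\leq r$ for all small $t$. Expand $\pi\alpha_t(y_1\cdots y_k)$ accordingly. Products of more than $n$ factors $\pi(y-u(y))$ vanish. A product of $l\leq n$ of them is given by the bounded map $\pi\mu\tau_{-u}$ on $E_Y^{\otimes l}$. The other $k-l$ positions are contracted against $\lambda$. Hence, for a word $w$ of length $k$ and $\xi\in (E_Y)_w$,
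$$\|\pi\alpha_t\mu(\xi)\|\leq K\sum_{l\leq n}\binom kl r^{k-l}\|\xi\|,$$
with $K$ independent of $w$ and $t$. Taking $\xi=\mu_w^\ast T_s$, we see that $\pi_t(T)=\sum_s\pi\alpha_t(T_s)$ converges uniformly for $\|T\|\leq1$ and small $t$. The sum is multiplicative on $\Pol_Y$, hence on $\A_Y$.
\end{proof}

\begin{prop}\label{core}
If $\phi:\A_X\to\A_Y$ is a bounded isomorphism, then $\phi^\ast$ maps $D_Y$ biholomorphically onto $D_X$.
\end{prop}
\begin{proof}
Put $u=\omega_X\circ\phi^{-1}$, which is interior by Lemma \ref{interior}. Apply Lemma \ref{extend} to $\pi=q_n\phi^{-1}$, and then Lemma \ref{rescale} to $\psi_t=\pi_t\phi$. We find that $\phi^\ast((1+t)u)$ and $\phi^\ast(u+tc)$ lie in $C_X$ for $c\in C_Y$ and small $t$.

By the identity theorem, the first statement gives $\phi^\ast(zu)\in C_X$ for $|z|\leq 1$. In particular $\phi^\ast(\omega_Y)\in C_X$. By symmetry $u\in D_Y$. Since $D_Y$ is convex, the second statement and the identity theorem give $\phi^\ast(D_Y)\subset C_X$, so $\phi^\ast(D_Y)\subset D_X$ by Lemma \ref{interior}. The same applies to $\phi^{-1}$.
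\end{proof}

\subsection{Fixing the vacuum character}
Given $\phi$, we denote $\rho_\zeta=\phi^{-1}\gamma_\zeta\phi$ for $\zeta\in\T^{d'}$. We say that $\lambda\in E^\ast$ is \emph{monochromatic} if at most one $\lambda_i$ is non-zero.

\begin{prop}\label{disc}
Let $\phi:\A_X\to\A_Y$ be a bounded isomorphism. Then:\\
\textbf{(a)} There are $\eta\in\T^d$ and $\zeta\in\T^{d'}$ such that $\phi\gamma_\eta\rho_\zeta$ is vacuum preserving.\\
\textbf{(b)} If $\phi^\ast(\omega_Y)$ is monochromatic, $\zeta$ can be taken to be a scalar.\\
\textbf{(c)} If $\zeta\in\T^{d'}$ has only one coordinate different from $1$, then $\omega_X\circ\rho_\zeta$ is monochromatic.
\end{prop}
\begin{proof}
Let $F=\phi^\ast|_{D_Y}$, $v=F(0)$ and $u=F^{-1}(0)$. Let $m_i$ be the M\"obius involution of the ball of $C_{X,i}$ which exchanges $0$ and $v_i$. A biholomorphism between the unit balls of two Banach spaces which fixes $0$ is a linear isometry \cite{Har}. So $F$ is a linear isometry between $\ell^\infty$-sums of Hilbert spaces, followed by $\prod m_i$.

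Such an isometry permutes the non-zero summands. Indeed, for a unit vector $x$, the set of $y$ with $\|x+ty\|\leq1$ for all small complex $t$ is the sum of those summands in which $\|x_i\|<1$. Therefore
$$F(\lambda)_i=m_i(R_i\lambda_{\sigma(i)}),$$
where $\sigma$ is a bijection between the non-zero summands and the $R_i$ are unitary. Since $\omega_X\circ\rho_\zeta=F(\zeta u)$ and $F(u)=0$, this gives (c).

The vacuum character of $Y$ is pulled back by $\phi\gamma_\eta\rho_\zeta$ to $F(\zeta F^{-1}(\eta v))$, so we need $\zeta F^{-1}(\eta v)=u$. We have $u_{\sigma(i)}=R_i^{-1}v_i$, and
$$F^{-1}(\eta v)_{\sigma(i)}=\frac{1-\eta_i}{1-\|v_i\|^2\eta_i}\,u_{\sigma(i)} .$$
The fraction is $0$ at $\eta_i=1$ and is larger than $1$ at $\eta_i=-1$. Choose $\eta_i\in\T$ for which it has modulus $1$, and let $\zeta_{\sigma(i)}$ be its inverse. This proves (a). Only the coordinates with $v_i\neq0$ matter, which proves (b).
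\end{proof}

\section{Graded isomorphisms}
We begin with the usual passage to the graded part of an isomorphism; compare \cite{DM}.

\begin{lem}\label{gradedpart}
If $\phi:\A_X\to\A_Y$ is a vacuum preserving bounded isomorphism, then $\phi_0(T)=\int_\T\gamma_{\bar z}\phi\gamma_z(T)\,dz$ defines a graded isomorphism, with $\|\phi_0\|\leq\|\phi\|$ and $\|\phi_0^{-1}\|\leq\|\phi^{-1}\|$.
\end{lem}
\begin{proof}
For $x\in X_n$ we have $\phi_0(L_x)=\Phi_n\phi(L_x)$. Also, $\phi(L_x)$ has no terms of degree less than $n$, because this holds for products of $n$ elements of $E$. Hence $\phi_0$ is multiplicative. The same holds for $\phi^{-1}$, and comparing lowest terms shows that $(\phi^{-1})_0$ is the inverse of $\phi_0$.
\end{proof}

\subsection{Isometric isomorphisms}
Call a decomposition $Z=Z_1\oplus\cdots\oplus Z_d$ of a Banach space \emph{Hilbertian} if each $Z_k$ is a Hilbert space in the norm of $Z$, and
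$$\Big(\sum\|x_k\|_Z^2\Big)^{1/2}\leq\Big\|\sum x_k\Big\|_Z=\Big\|\sum z_kx_k\Big\|_Z\qquad(x_k\in Z_k,\ z\in\T^d).$$
The left side is the \emph{associated Hilbert norm}. The colors of $X$ form a Hilbertian decomposition of $E$, normed by $\|L_x\|$.

\begin{lem}\label{hilbertian}
All Hilbertian decompositions of a Banach space have the same associated Hilbert norm.
\end{lem}
\begin{proof}
An operator $H\in B(Z)$ is Hermitian if $e^{itH}$ is an isometry for all real $t$. The Hermitian operators form a closed real subspace, which is closed under $(H,K)\mapsto i[H,K]$ \cite{BD}. Fix a Hilbertian decomposition, with projections $p_k$ and Hilbert norm $\|\cdot\|_2$. We claim that every Hermitian $H$ is self-adjoint for $\|\cdot\|_2$.

This is clear if $H$ is block diagonal. In general, average the conjugates of $H$ by the isometries $\sum z_kp_k$ against real trigonometric polynomials. This shows that $\sum p_kHp_k$ is Hermitian, and so are
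$$K=D+D'\quad\text{and}\quad i(D-D'),\qquad\text{where }D=p_kHp_l,\ D'=p_lHp_k,\ k\neq l .$$
It remains to show that $K$ is self-adjoint. The commutator $[D,D']$ is Hermitian and block diagonal. Its blocks $DD'$ and $-D'D$ are therefore self-adjoint, and so is $K^2=DD'+D'D$.

For $x$ in a single summand, $\|e^{itK}x\|_2\leq\|x\|_Z=\|x\|_2$ and $Kx\perp x$. The terms of second order in $t$ give $\|Kx\|_2^2\leq\langle K^2x,x\rangle$. Since $K^\ast K$ and $K^2$ are block diagonal, $K^\ast K\leq K^2$.

We finish with a variant of a theorem of Fong and Istr\u a\c tescu \cite{FI}. Write $K=a+ib$ with $a,b$ self-adjoint. As $K^2$ is self-adjoint, $ab=-ba$, and the inequality becomes $c:=b^2+iab\leq0$. The operator $b^2$ commutes with $c$, so $2b^4=bcb+b^2c\leq0$. Thus $b=0$, and the claim is proved.

Now take a second Hilbertian decomposition, with projections $Q_j$. These are Hermitian, hence orthogonal for $\|\cdot\|_2$. So $\|x\|_2^2=\sum\|Q_jx\|_2^2\leq\sum\|Q_jx\|_Z^2$. The reverse inequality follows by symmetry.
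\end{proof}

\begin{prop}\label{gradedunitary}
Every vacuum preserving isometric isomorphism $\phi:\A_X\to\A_Y$ is implemented by a unitary similarity.
\end{prop}
\begin{proof}
Suppose first that $\phi$ is graded, and define $V_n:X_n\to Y_n$ by $\phi(L_x)=L_{V_nx}$. By Lemma \ref{hilbertian}, $V_1$ is unitary. Fix $n$, and let $W_X$ and $W_Y$ be the operators \eqref{weights} of the two systems. From $V_n\mu_n^X=\mu_n^YV_1^{\otimes n}$ we get $V_nW_XV_n^\ast=W_Y$. So $R=W_Y^{-1/2}V_nW_X^{1/2}$ is unitary. Put $W'=R^\ast W_YR$.

For $x\in X(s)$ we have $\|V_nx\|\leq\|\phi(L_x)\|=\|x\|$. Likewise $\|V_n^{-1}y\|\leq\|y\|$ for $y\in Y(t)$. These inequalities say that
$$\langle W'x,x\rangle\leq\frac{n!}{s!}\|x\|^2\quad(x\in X(s)),\qquad
\langle W_Xx,x\rangle\leq\frac{n!}{t!}\|x\|^2\quad(x\in R^\ast Y(t)).$$
We show that $\ker(W_X-c)=\ker(W'-c)$, by induction on the positive integer $c$. Suppose the eigenspaces agree for all smaller integers. On the orthogonal complement of those eigenspaces, both operators are at least $c$. If $n!/s!=c$, then $X(s)$ lies in this complement, and the first inequality forces $W'=c$ on $X(s)$. This is one inclusion, and the second inequality gives the other. Thus $W_X=W'$, and $V_n=R$ is unitary.

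In general, $\phi_0$ is isometric by Lemma \ref{gradedpart}, so the above applies to it. For $x\in X(s)$, the vector $\phi_0(L_x)\Delta$ has norm $\|x\|$. It is an orthogonal projection of $\phi(L_x)\Delta$, whose norm is at most $\|x\|$. The two vectors are therefore equal, and $\phi=\phi_0$.
\end{proof}

\textit{Remark:} For $d=d'=2$ and finite-dimensional fibers, the fact that $\phi$ is graded is \cite[Proposition 5.7]{Gur}. The proof there applies the equality $\|L_x\|=\|x\|$ to all $x\in E$, which fails for $z+w$ in the bidisc algebra. The argument above does not rely on it.

\subsection{Bounded isomorphisms}
For $h\in B(E)$, let $h^{[n]}=\sum I\otimes\cdots\otimes h\otimes\cdots\otimes I\in B(E^{\otimes n})$, with one term for each position.

\begin{prop}\label{gradedsimilar}
Every graded bounded isomorphism $\phi:\A_X\to\A_Y$ is implemented by a similarity.
\end{prop}
\begin{proof}
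Let $V:\Pol_X\to\Pol_Y$ be the restriction of $\phi$, and put $K=\|\phi\|\|\phi^{-1}\|$. Each $\rho_\zeta$ restricts to an automorphism of $\Pol_X$, and $\|p_{s'}\rho_\zeta p_s\|\leq K$ for all $s,s'$. We claim that the $\rho_\zeta$ are bounded for the Hilbert norm, by a constant $K'$ independent of $\zeta$.

Granting this, let $x\in\Pol_X$ and write $Vx=\sum y_t$ with $y_t\in Y(t)$. Then
$$\|x\|^2\leq K'^2\int_{\T^{d'}}\|\rho_\zeta x\|^2\,d\zeta=K'^2\sum_t\|V^{-1}y_t\|^2\leq K'^2\|\phi^{-1}\|^2\|Vx\|^2 .$$
So $V^{-1}$ is bounded, and by symmetry so is $V$.

It suffices to prove the claim for $\rho=\rho_\zeta$, where $\zeta$ has one coordinate $z$ close to $1$ and all others equal to $1$. On $E$, this $\rho$ acts as $g=I+(z-1)Q$, where $Q$ is the idempotent corresponding to a color of $Y$. We assume that $\epsilon=|z-1|\|Q\|$ satisfies $K^2\sum_{k\geq1}(d\epsilon)^k\leq\frac12$. Fix a color $i$, and write $p=p_i$ and $p^\perp=I-p$. Let $G_n$ and $G_n'$ be the compressions of $\rho$ and $\rho^{-1}$ to $X(n\eps_i)$.

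\emph{Step 1: $G_n$ is invertible, and $\|G_n^{-1}\|\leq2K$.} Let $|s|=n$ and $k=n-s_i\geq1$. Choose a word $w$ of content $s$ whose last $s_i$ letters are $i$. On $E_w$ we have $p_{n\eps_i}\rho^{-1}\mu=\mu\,(pg^{-1})^{\otimes n}$. Each of the first $k$ positions contributes a factor of norm at most $\|pg^{-1}p^\perp\|\leq\epsilon$, and the others together contribute $G'_{s_i}$. Hence $\|p_{n\eps_i}\rho^{-1}p_s\|\leq K\epsilon^k$. There are at most $d^k$ such $s$ for a given $k$. Compressing $\rho^{-1}\rho=I$ to $X(n\eps_i)$ now gives $\|I-G_n'G_n\|\leq\frac12$. In the same way $\|I-G_nG_n'\|\leq\frac12$.

\emph{Step 2: a factorization of $\rho$ on $X(n\eps_i)$.} Let $\mathfrak g$ be the set of $h\in B(E)$ such that $h^{[n]}$ preserves $\ker\mu_n$ for all $n$. This is a closed complex Lie algebra, and each $h\in\mathfrak g$ induces a derivation $\delta_h$ of $\Pol_X$. Differentiating $\rho_\zeta$ shows that $Q\in\mathfrak g$. Since $\mathfrak g$ is invariant under conjugation by the gauge action, it contains the off-diagonal blocks $p_khp_l$ of its elements.

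Put $A=pQp$, $D=p^\perp Qp$ and $Q_0=A+p^\perp Qp^\perp$. Then $D,Q_0\in\mathfrak g$. From $Q^2=Q$ we get $[Q_0,DA^k]=DA^k-2DA^{k+1}$, so $DA^k\in\mathfrak g$ for all $k$. Hence
$$h=(z-1)D\,(I+(z-1)A)^{-1}\in\mathfrak g,$$
and $h=\sum_{k\neq i}h_k$ with $h_k=p_khp\in\mathfrak g$. We have $h_kh_l=0$ and $gp=(I+h)pgp=e^hpgp$. Therefore the derivations $\delta_k=\delta_{h_k}$ commute, and
$$\rho|_{X(n\eps_i)}=\exp\Big(\sum_{k\neq i}\delta_k\Big)G_n .$$

\emph{Step 3: the estimate.} The derivation $\delta_k$ shifts degrees by $\eps_k-\eps_i$. So $\delta_kG_n$ is a single block of $\rho$, and Step 1 shows that $\delta_k$ has norm at most $2K^2$ on $X(n\eps_i)$. It kills the colors other than $i$. Thus $\delta_kU_{s',n\eps_i}=U_{s',(n-1)\eps_i+\eps_k}(I\otimes\delta_k)$ when $s'_i=0$ and $n\geq1$, and $\delta_k$ has norm at most $2K^2$ on every fiber. Expanding the exponential, we get
$$\rho|_{X(n\eps_i)}=\sum_{\kappa\in\N^d,\ \kappa_i=0}R^i_\kappa,\qquad\|R^i_\kappa\|\leq K\frac{(2K^2)^{|\kappa|}}{\kappa!},$$
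where $R^i_\kappa$ shifts degrees by $\kappa-|\kappa|\eps_i$.

Finally, let $M_s:\bigotimes_iX(s_i\eps_i)\to X(s)$ be the multiplication, which is a coisometry. On $X(s)$, the map $\rho$ is the sum over all $(\kappa^1,\ldots,\kappa^d)$ of the operators obtained by applying $M_s^\ast$, then $\bigotimes_iR^i_{\kappa^i}$, and then multiplying. For fixed $(\kappa^1,\ldots,\kappa^d)$ these operators shift degrees by a vector independent of $s$, so their direct sum over $s$ has norm at most $\prod_iK(2K^2)^{|\kappa^i|}/\kappa^i!$. Summing gives $\|\rho\|\leq K^de^{2K^2d(d-1)}$.
\end{proof}

\begin{thm}\label{bounded}
For subproduct systems $X$ over $\N^d$ and $Y$ over $\N^{d'}$, the following are equivalent:\\
\textbf{(a)} There is a bounded isomorphism $\A_X\to\A_Y$.\\
\textbf{(b)} There is a completely bounded isomorphism $\A_X\to\A_Y$ with completely bounded inverse.\\
\textbf{(c)} There is a similarity from $X$ to $Y$.
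\end{thm}
\begin{proof}
Clearly (c)$\Rightarrow$(b)$\Rightarrow$(a). For (a)$\Rightarrow$(c), apply Proposition \ref{disc}, Lemma \ref{gradedpart} and Proposition \ref{gradedsimilar} in turn.
\end{proof}

In particular, the whole $\N$-graded algebra $\Pol_X$ is an invariant of the Banach algebra $\A_X$. The two numerical invariants of \cite[Section 6]{Gur} can be read from it.

\section{The tensor algebra as an invariant}
\subsection{Recolorings}
Suppose that each color of $X$ is split as an orthogonal sum $E_i=\bigoplus_{j=1}^{d'}E_{ij}$ of closed, possibly zero, subspaces. We think of the pairs $\alpha=(i,j)$ as the cells of a table. The rows are the old colors, and we want the columns to be the new ones.

For $t\in\N^{d'}$, let $X'(t)$ be the closed span of the products $x_1\cdots x_n$ with $x_k\in E_{i_kj_k}$, where $(j_1,\ldots,j_n)$ has content $t$. For cells $\alpha_1,\ldots,\alpha_n$, let $a(\alpha_1,\ldots,\alpha_n)=\nu\nu^\ast$, where $\nu$ is the restriction of $\mu$ to $E_{\alpha_1}\otimes\cdots\otimes E_{\alpha_n}$.

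\begin{defi}
The family $X'=\{X'(t)\}_{t\in\N^{d'}}$ is a \emph{recoloring} of $X$ if:\\
(R1) The spaces $X'(t)$ are mutually orthogonal.\\
(R2) $E_\alpha E_\beta=0$ whenever $\alpha\neq\beta$ lie in the same row or in the same column.\\
(R3) $a(\alpha,\beta)=a(\beta,\alpha)$ for all cells $\alpha,\beta$.
\end{defi}

Thus, apart from the existence of the new grading, the conditions involve only products of two generators.

\begin{prop}\label{recolor}
Assume (R1). Then $X'$, with the product of $\Pol_X$, is a subproduct system if and only if (R2) and (R3) hold. In this case $\F_{X'}=\F_X$ and $\A_{X'}=\A_X$.
\end{prop}
\begin{proof}
Suppose $X'$ is a subproduct system. Let $\Pi$ be the projection onto $X(\eps_i+\eps_k)\cap X'(\eps_j+\eps_l)$. The range of each $a(\alpha,\beta)$ lies in one of these mutually orthogonal intersections. So the coisometry conditions of the two systems can be read in each intersection separately.

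If $i=k$ and $j\neq l$, the condition for $X$ gives $\Pi=a(ij,il)+a(il,ij)$, while that for $X'$ gives $\Pi=a(ij,il)=a(il,ij)$. So both terms vanish. The case $i\neq k$, $j=l$ is symmetric, and (R2) follows. If $i\neq k$ and $j\neq l$, the two conditions give
$$a(ij,kl)+a(il,kj)=\Pi=a(ij,kl)+a(kj,il),$$
and (R3) follows.

Conversely, assume (R2) and (R3). Let $\nu$ denote the multiplication $X_{k-1}\otimes X_2\otimes X_{n-k-1}\to X_n$. Then
$$a(\alpha_1,\ldots,\alpha_n)=\nu\big(a(\alpha_1,\ldots,\alpha_{k-1})\otimes a(\alpha_k,\alpha_{k+1})\otimes a(\alpha_{k+2},\ldots,\alpha_n)\big)\nu^\ast .$$
By (R3), this operator depends only on the matrix $r\in\N^{d\times d'}$ which counts the occurrences of each cell. Denote it by $a_r$. By (R2), $a_r=0$ unless $r$ has at most one non-zero entry in each row and in each column. Call such matrices admissible.

Fix a word $w=(i_1,\ldots,i_n)$ of content $s$. Each admissible $r$ with row sums $s$ comes from exactly one word of cells with rows $i_1,\ldots,i_n$. Hence $p_s=\mu_w\mu_w^\ast$ is the sum of the $a_r$ with row sums $s$, and $\sum_{|r|=n}a_r$ is the identity of $X_n$.

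In the same way, let $\mu'_w$ be the multiplication map of a word $w$ of content $t$ in the new colors. Then $\mu'_w\mu_w'^\ast$ is the sum $b_t$ of the $a_r$ with column sums $t$. The range of $b_t$ lies in $X'(t)$, and $\sum_{|t|=n}b_t=I$. By (R1), $b_t$ is the projection onto $X'(t)$. So every $\mu'_w$ is a coisometry onto $X'(t)$. The product map $U'_{t,t'}$ satisfies $U'_{t,t'}(\mu'_w\otimes\mu'_{w'})=\mu'_{ww'}$, so it is a coisometry too.

The last assertion holds because both algebras are generated by the operators $L_x$, $x\in E$.
\end{proof}

A graded isometric isomorphism need not respect the colors in any way. For example, the exterior algebra of $\C^d$ is a subproduct system over $\N^d$, with the monomials as an orthonormal basis, and the whole unitary group of $\C^d$ acts on it. The next lemma moves two sets of colors into commuting position.

Let $G$ be the group of unitaries $g$ on $E$ such that $g^{\otimes n}$ commutes with $\mu_n^\ast\mu_n$ for all $n$. Equivalently, $g$ extends to a unitary similarity of $X$ with itself. Let $\mathfrak l$ be the set of $h\in B(E)$ such that $h^{[n]}$ commutes with $\mu_n^\ast\mu_n$ for all $n$. This is a complex Lie algebra. It contains $I$, and is closed under bounded weak limits and under conjugation by $G$. A self-adjoint $h$ lies in $\mathfrak l$ if and only if $e^{ith}\in G$ for all real $t$. In particular $p_1,\ldots,p_d\in\mathfrak l$.

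\begin{lem}\label{commute}
If $Q_1,\ldots,Q_{d'}\in\mathfrak l$ are mutually orthogonal projections, there is $g\in G$ such that every $gQ_jg^\ast$ commutes with every $p_i$.
\end{lem}
\begin{proof}
First let $p,Q\in\mathfrak l$ be any two projections. We show that their direct rotation \cite{Dav} belongs to $G$. The reflections $r=2p-I$ and $r'=2Q-I$ lie in $\mathfrak l\cap G$. Put $w=rr'$. Each $w^kr'$ is conjugate to $r$ or $r'$ by a power of $w$, so it lies in $\mathfrak l$. Hence
$$w^k-w^{-k}=[w^kr',r']\in\mathfrak l .$$
Define $f(e^{i\theta})=i\theta$ for $|\theta|<\pi$, and $f(-1)=0$. The Fej\'er means of $f$ are combinations of the functions $z^k-z^{-k}$, and they converge to $f$ boundedly and pointwise. So $f(w)\in\mathfrak l$, and $g=e^{f(w)/2}\in G$. Since $r'f(w)r'=-f(w)$, we get
$$gr'g^\ast=g^2r'=(I-2e)r,$$
where $e$ is the projection onto $\ker(w+I)$, which commutes with $r$. Thus $gQg^\ast$ commutes with $p$. Note that $g$ commutes with every operator which commutes with both $p$ and $Q$.

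Now go through the pairs $(i,j)$ in lexicographic order. At each stage, conjugate the whole family $\{Q_l\}$ by the unitary constructed from $p_i$ and the current $Q_j$. This unitary commutes with $p_k$ for $k<i$, and with $Q_l$ for $l<j$. So the commutation relations already achieved are kept.
\end{proof}

\begin{thm}\label{classification}
For subproduct systems $X$ over $\N^d$ and $Y$ over $\N^{d'}$, the following are equivalent:\\
\textbf{(a)} $\A_X$ and $\A_Y$ are isometrically isomorphic.\\
\textbf{(b)} $\A_X$ and $\A_Y$ are unitarily equivalent.\\
\textbf{(c)} $Y$ is isomorphic to a recoloring of $X$.
\end{thm}
\begin{proof}
Proposition \ref{recolor} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. Assume (a). By Propositions \ref{disc} and \ref{gradedunitary}, there is a unitary similarity $V$ from $X$ to $Y$. The projections $Q_j$ of $E$ onto $V^\ast Y(\eps_j)$ lie in $\mathfrak l$, because the gauge action of $Y$ consists of unitary similarities. By Lemma \ref{commute}, after composing $V$ with a unitary similarity of $X$, we may assume that they commute with the $p_i$. Put $E_{ij}=p_iQ_jE$. Then $X'(t)=V^\ast Y(t)$ for all $t$. So (R1) holds and $X'$ is a subproduct system. By Proposition \ref{recolor} it is a recoloring.
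\end{proof}

\subsection{Systems which are determined by their algebras}
For $d=d'=2$, a recoloring keeps the colors on $E'=E_{11}\oplus E_{22}$ and switches them on $E''=E_{12}\oplus E_{21}$. Condition (R2) says exactly that $E'E''=E''E'=0$. This gives the following.

\begin{cor}
Let $X$ and $Y$ be systems over $\N^2$ with isometrically isomorphic tensor algebras. Suppose that $E$ is not an orthogonal sum of two non-zero $p_1$-invariant subspaces $E',E''$ with $E'E''=E''E'=0$. Then $X$ and $Y$ are isomorphic.
\end{cor}

For general $d$, call a color \emph{indecomposable} if it is non-zero and is not an orthogonal sum of two non-zero subspaces $K,K'$ with $KK'=K'K=0$. Let $\Gamma_X$ be the graph on $\{1,\ldots,d\}$ in which $i\neq k$ are adjacent when $X(\eps_i+\eps_k)\neq0$.

\begin{cor}\label{graph}
Suppose that all colors of $X$ are indecomposable. Then the recolorings of $X$ over $\N^{d'}$ correspond exactly to the proper vertex colorings $c:\Gamma_X\to\{1,\ldots,d'\}$, by $E_{i,c(i)}=E_i$. Consequently, if $\A_Y$ is isometrically isomorphic to $\A_X$, all colors of $Y$ are non-zero, and either $d'=d$ or $\Gamma_X$ is complete, then $Y$ is isomorphic to $X$.
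\end{cor}
\begin{proof}
Condition (R2) for the rows says that each row has a single non-zero cell $(i,c(i))$. For such tables (R1) and (R3) are automatic, and (R2) for the columns says that $c$ is proper. In the last assertion $c$ is onto, and either hypothesis makes it a bijection.
\end{proof}

The corollary applies to all product systems with non-zero fibers, for which $\Gamma_X$ is complete. This extends the classification of \cite{PS} to every rank and dimension.

It applies also to the good systems of \cite{Gur} with two non-zero colors. Indeed, goodness means that no relation in a single color survives in commuting variables, whereas $xy=0$ with $0\neq x,y\in E_i$ would be such a relation. So a good system with $X(1,1)\neq0$ is determined by its algebra among all systems over $\N^2$. If $X(1,1)=0$, there is exactly one other system, obtained by merging the two colors. It has a zero color, a degenerate case which has to be excluded in \cite[Theorem 5.11]{Gur}.

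\begin{examp}
Let $\Gamma$ be a graph on $\{1,\ldots,d\}$. Put $X(s)=\C$ if the support of $s$ is a clique, and $X(s)=0$ otherwise, with the obvious product. Then $\Gamma_X=\Gamma$, and $\A_X$ is commutative and semisimple. By Corollary \ref{graph}, the least $d'$ for which $\A_X$ is isometrically a tensor algebra over $\N^{d'}$ is the chromatic number of $\Gamma$. If $\Gamma$ consists of two disjoint paths with three vertices each, we get two systems over $\N^2$ with the same algebra, whose colors have dimensions $(2,4)$ and $(3,3)$.
\end{examp}

\begin{examp}
Let $X(1,0)$, $X(0,1)$ and $X(1,1)$ have orthonormal bases $\{x,z\}$, $\{y,w\}$ and $\{h\}$, and let all other fibers of positive degree be zero. Define
$$xy=zw=h/\sqrt2,\qquad yx=wz=ih/\sqrt2,$$
and let all other products of these vectors vanish. Placing $x,z,w,y$ in the cells $11,12,21,22$ gives a recoloring $X'$. In $X$ we have $ba=iab$ for all $a\in X(1,0)$ and $b\in X(0,1)$. No such relation, with any constant, holds in $X'$, because $yx=ixy$ and $zw=-iwz$. So $X$ and $X'$ have the same algebra and the same fiber dimensions, but are not isomorphic.
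\end{examp}

\section{General isomorphisms and the orbit of the vacuum character}
We now show that every isometric isomorphism is unitarily implemented. Proposition \ref{disc} will reduce this to the case in which $\phi^\ast(\omega_Y)$ is monochromatic. So we fix $v\in D_X$ of the form $v(x)=r\langle x,e\rangle$, where $e\in E_1$ is a unit vector and $0<r<1$.

The vector $e$ commutes with $E_j$ for $j\neq1$. Indeed, the part of $r^{-1}\tau_v$ which maps $X(\eps_1+\eps_j)$ to $E_j$ is a bounded operator $N$ with $N(xy)=N(yx)=\langle x,e\rangle y$ for $x\in E_1$ and $y\in E_j$. Taking adjoints gives $\mu_{(1,j)}^\ast N^\ast y=e\otimes y$ and $\mu_{(j,1)}^\ast N^\ast y=y\otimes e$. Hence $ey=N^\ast y=ye$.

Put $K=E_1\ominus\C e$, and
$$m(z)=\frac{r-z}{1-rz},\qquad\kappa(z)=\frac{\sqrt{1-r^2}}{1-rz}.$$
Then $m\circ m=\mathrm{id}$ and $(\kappa\circ m)\kappa=1$. Define a linear map $x\mapsto g_x$ from $E$ to $\A_X$ by
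$$g_e=m(L_e),\qquad g_x=\kappa(L_e)L_x\quad(x\in K),\qquad g_y=L_y\quad(y\in E_j,\ j\neq1).$$

We use Voiculescu's unitary \cite{Voi}, in the following form. Let $\F(E_1)$ be the full Fock space, with vacuum $\Omega$ and creation operators $S_x$. Grouping consecutive letters $e$, we have $\F(E_1)=\bigoplus_{k\geq0}H^2\otimes(K\otimes H^2)^{\otimes k}$. Let $U$ act on every copy of $H^2$ by the unitary involution $f\mapsto\kappa\cdot(f\circ m)$, and put $G_x=US_xU$. Then
$$U\Omega=\kappa(S_e)\Omega,\qquad G_e=m(S_e),\qquad G_x=\kappa(S_e)S_x\quad(x\in K).$$
Let $\mathcal H=\F(E_1)\otimes\bigoplus_{s_1=0}X(s)$. Multiplication gives a coisometry $M:\mathcal H\to\F_X$ with $M(S_x\otimes I)=L_xM$, and hence $M(G_x\otimes I)=g_xM$, for $x\in E_1$. It follows that $\|g_x\|\leq\|x\|$ whenever $x$ lies in a single color. Call a vector of $\mathcal H$ homogeneous if it lies in some $E_1^{\otimes n}\otimes X(s)$. The kernel of $M$ is the closed span of its homogeneous vectors.

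\begin{lem}\label{derivative}
There is a bounded point derivation $\partial:\A_X\to E$ at $v$ such that:\\
\textbf{(a)} $\partial|_E$ is invertible and preserves each color, and $\partial g_x=x$ for all $x\in E$.\\
\textbf{(b)} $\|\partial T\|\leq\|T\|$, and equality implies $T=g_{\partial T}$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the automorphism of the commutative algebra $\B_1=\C\oplus E$ which multiplies $e$ by $r^2-1$, multiplies $K$ by $\sqrt{1-r^2}$, and fixes the other colors. Since $v$ lies in the core, $\theta=\Lambda q_1\tau_v$ is a well-defined homomorphism $\Pol_X\to\B_1$. It satisfies $\theta(x)=q_1(g_x)$ for $x\in E$.

Identify $\B_1$ with the subspace of $\mathcal H$ of total degree at most $1$. Let $P$ be the projection onto it, and put $J=P(U\otimes I)$. For $x\in E_1$ we have $J(S_x\otimes I)=q_1(g_x)J$. Also $J(\Omega\otimes\eta)=\theta(\eta)c$, where $c=q_1(\kappa(L_e))$ is invertible. Hence $J\xi=\theta(M\xi)c$ for homogeneous $\xi$.

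So $J$ vanishes on $\ker M$, and $J=J_0M$, where $J_0=JM^\ast$ is a coisometry from $\F_X$ onto $\B_1$. The formula $\theta(T)=J_0(T\Delta)c^{-1}$ extends $\theta$ to a bounded homomorphism on $\A_X$, and $J_0(T\xi)=\theta(T)J_0\xi$ for all $\xi\in\F_X$. Write $\theta(T)=v(T)+\partial T$. Then $\partial$ is a point derivation at $v$, and $\partial|_E=\Lambda|_E$.

The isometry $J_0^\ast=M(U\otimes I)|_{\B_1}$ sends $1$ to the unit vector $k=\kappa(L_e)\Delta$. It sends $x\in E$ to $g_xk$; for the colors $j\neq1$ this uses that they commute with $e$. Therefore $J_0(Tk)=\theta(T)$. In particular $\theta(g_x)=x$, which completes (a). Also
$$\|\partial T\|\leq\|J_0(Tk)\|\leq\|Tk\|\leq\|T\|.$$
In case of equality, $Tk=J_0^\ast\partial T=g_{\partial T}k$. The vector $k$ is separating because $\kappa(L_e)$ is invertible in $\A_X$, so $T=g_{\partial T}$.
\end{proof}

\begin{prop}\label{mono}
If $\phi:\A_X\to\A_Y$ is an isometric isomorphism and $\phi^\ast(\omega_Y)$ is monochromatic, then $\phi$ is unitarily implemented.
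\end{prop}
\begin{proof}
By Propositions \ref{core} and \ref{gradedunitary}, we may assume that $\phi^\ast(\omega_Y)$ is a character $v$ as above. We use repeatedly that a bounded point derivation is determined by its values on the generators.

Define $A:E_Y\to E$ by $Ay=\partial\phi^{-1}(L_y)$. Both $\partial$ and $\partial'(T)=\Phi_1(\phi(T))\Delta$ are bounded point derivations at $v$. Comparing them on $\phi^{-1}(E_Y)$ gives $\partial=A\partial'$. Since $\partial|_E$ is invertible, we also have $\partial'=A'\partial$ for some bounded $A'$. Both derivations are onto, so $A$ is invertible. As $\Phi_1$ is contractive, we can norm $E$ by
$$\|x\|_v:=\min\{\|T\|:\partial T=x\}=\|L_{A^{-1}x}\| .$$

The spaces $AY(\eps_j)$ form a Hilbertian decomposition for this norm. So do the colors $E_i$. Indeed, Lemma \ref{derivative} and the bound on $\|g_x\|$ give $\|x\|\leq\|x\|_v$, with equality on each color. If $z\in\T^d$ and $z_1=1$, then $\gamma_z$ fixes $v$ and commutes with $\partial$, so it preserves $\|\cdot\|_v$. Together with the scalars, these $z$ generate $\T^d$.

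By Lemma \ref{hilbertian}, $A$ is unitary. So for $y\in Y(\eps_j)$, the operator $T=\phi^{-1}(L_y)$ satisfies $\|\partial T\|=\|y\|=\|T\|$, and hence $T=g_{Ay}$. It follows that $\rho_\zeta(g_x)=\zeta g_x$ for all $x\in E$ and all scalars $\zeta\in\T$.

We show that $\rho_\zeta$ is unitarily implemented. It is enough to do so for $\beta=\rho_\zeta\gamma_{(1,\bar\zeta,\ldots,\bar\zeta)}$, which multiplies $g_x$ by $\zeta$ for $x\in E_1$ and fixes the other colors. Let $\Gamma_\zeta$ be the unitary on $\F(E_1)$ which multiplies $E_1^{\otimes n}$ by $\zeta^n$, and put $U_\zeta=U\Gamma_\zeta U$. Then $U_\zeta G_xU_\zeta^\ast=\zeta G_x$. We have $S_e=m(G_e)$ and $S_x=\kappa(G_e)G_x$ for $x\in K$, and the same formulas express $L_e$ and $L_x$ through $g_e$ and $g_x$. Therefore
$$M(U_\zeta S_xU_\zeta^\ast\otimes I)=\beta(L_x)M\qquad(x\in E_1).$$
Moreover $U_\zeta\Omega=f(S_e)\Omega$, where $f(z)=\kappa(\zeta m(z))\kappa(z)$. Since $e$ commutes with the other colors, we obtain
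$$M(U_\zeta\otimes I)\xi=\beta(L_{M\xi})f(L_e)\Delta$$
for elementary homogeneous tensors $\xi$, and by continuity for all homogeneous $\xi$. So $\ker M$ is invariant under $U_\zeta\otimes I$, and likewise under its adjoint $U_{\bar\zeta}\otimes I$. Thus $W=M(U_\zeta\otimes I)M^\ast$ is unitary, and $WT\Delta=\beta(T)W\Delta$ for all $T\in\A_X$. This means that $W$ implements $\beta$.

Finally, by Proposition \ref{disc}(b), $\phi\gamma_\eta\rho_\zeta$ is vacuum preserving for some $\eta$ and some scalar $\zeta$. It is unitarily implemented by Proposition \ref{gradedunitary}. So are $\gamma_\eta$ and $\rho_\zeta$, and hence so is $\phi$.
\end{proof}

\begin{thm}\label{spatial}
Let $X$ and $Y$ be subproduct systems over $\N^d$ and $\N^{d'}$, and let $\phi:\A_X\to\A_Y$ be an isometric isomorphism. Then there is a unitary $W:\F_X\to\F_Y$ such that $\phi(T)=WTW^\ast$ for all $T\in\A_X$. Moreover, $\phi$ becomes graded after composition with a unitarily implemented automorphism of $\A_X$.
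\end{thm}
\begin{proof}
If $\zeta\in\T^{d'}$ has only one coordinate different from $1$, then $\rho_\zeta$ is unitarily implemented, by Proposition \ref{disc}(c) and Proposition \ref{mono}. Taking products, the same holds for every $\zeta\in\T^{d'}$. Choose $\eta$ and $\zeta$ as in Proposition \ref{disc}(a). By Proposition \ref{gradedunitary}, $\phi\gamma_\eta\rho_\zeta$ is graded and unitarily implemented, and both assertions follow.
\end{proof}

In particular, every isometric isomorphism between these algebras is completely isometric. Applied to the product systems of single vertex higher rank graphs, the second assertion confirms Power's suggestion \cite{Pow} for isometric isomorphisms of the norm-closed algebras.

\end{document}
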